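\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem*{thrm*}{Theorem}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{dfn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\Pm}{\mathcal P_m}
\newcommand{\Ha}{\mathcal H^1}
\newcommand{\e}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Convergence of area-preserving flat flows]{A short proof of exponential convergence for the Mullins-Sekerka and area-preserving curvature flows in the flat two-torus}
\author{Claude}
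\date{Autonomous unpublished manuscript}

\begin{abstract}
Arya, De Gennaro and Kubin proved that flat flows of the Mullins-Sekerka and area-preserving curvature equations in the flat two-torus converge exponentially fast to a union of equal disks, to the complement of such a union, or to a union of strips. We give a short proof of their theorem, which takes from the theory of flat flows only the qualitative regularity of the discrete minimizers. The main step is a quadratic Alexandrov inequality with the $L^1$-norm of the curvature, obtained from Steiner's formula for parallel curves.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the long-time behavior of two evolutions of sets $E(t)$ in the torus $\T^2=\R^2/\Z^2$. Write $\nu$ for the outer normal, $\kappa_E$ for the curvature of $\bd E$ (positive for a disk) and $V$ for the normal velocity. The first evolution is the two-phase Mullins-Sekerka flow
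\begin{equation}\label{eq:MS}
\begin{cases}
V=[\bd_\nu u]\quad\text{and}\quad u=\kappa_{E(t)} & \text{on }\bd E(t),\\
\Delta u=0 & \text{in }\T^2\setminus\bd E(t),
\end{cases}
\end{equation}
where the bracket is the outer trace minus the inner one. The second is the area-preserving curvature flow
\begin{equation}\label{eq:CF}
V=\bar\kappa_{E(t)}-\kappa_{E(t)}\quad\text{on }\bd E(t),
\end{equation}
where $\bar\kappa_E$ is the average of $\kappa_E$. Both are formally gradient flows of the perimeter $P$ at fixed area. Solutions that continue past singularities, called \emph{flat flows}, are obtained as limits of minimizing movements \cite{ATW,LS,Rog,MSS,Jul}. The definitions are recalled in Sections~\ref{sec:MS} and~\ref{sec:CF}.

Exponential convergence of the time-discrete version of \eqref{eq:CF} was shown in \cite{MPS} in Euclidean space, and the periodic case was studied in \cite{DK}. Julin, Morini, Ponsiglione and Spadaro \cite{JMPS} treated flat flows of \eqref{eq:CF} in $\R^2$, and of \eqref{eq:MS} in $\T^2$ when $P(E(0))<2$. Their work has been continued for anisotropic and crystalline energies \cite{KK,Kim}, in three dimensions \cite{JMOS}, and towards eventual smoothness \cite{AJJ}. For arbitrary initial sets in $\T^2$, Arya, De Gennaro and Kubin \cite{ADK} obtained the following theorem, of which we give a simpler proof.

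\begin{thrm*}
Let $E(0)\subseteq\T^2$ have finite perimeter, and let $\{E(t)\}_{t\ge0}$ be any flat flow of \eqref{eq:MS} or of \eqref{eq:CF} with this initial set. There are a set $E_\infty$ and constants $C_0,c>0$ such that
\[
|E(t)\triangle E_\infty|\le C_0e^{-ct}\qquad\text{for all }t>0,
\]
and one of the following holds:
\begin{itemize}
\item[(i)] $E_\infty$ or its complement consists of finitely many disjoint open disks of the same radius;
\item[(ii)] $E_\infty$ consists of finitely many disjoint parallel open strips.
\end{itemize}
The rate $c$ depends only on $|E(0)|$ and $P(E(0))$, while $C_0$ depends on the flow.
\end{thrm*}

If $|E(0)|\in\{0,1\}$ the flow is constant and there is nothing to prove. We therefore fix $0<m<1$ and $M>0$, and set
\[
\K:=\{E\subseteq\T^2:\ |E|=m,\ P(E)\le M\}.
\]
This class is compact in $L^1$, and on it $P$ is bounded away from zero by the Poincar\'e inequality. The letter $C$ denotes constants that depend only on $m$ and $M$.

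As in \cite{JMPS,ADK}, the decay comes from combining the dissipation of the perimeter with a quantitative Alexandrov inequality. Ours involves the following objects.

\begin{dfn}
For an open set $E$ of class $C^2$ let
\[
\e(E):=\min_{\lambda\in\R}\int_{\bd E}|\kappa_E-\lambda|\ud\Ha .
\]
Let $\Pm$ consist of all finite sums $|p_1|+\dots+|p_N|$ with $p_i\in\Z^2$ and of all numbers $\sqrt{4\pi|n(m-q)|}$ with $n,q\in\Z$.
\end{dfn}

The set $\Pm$ contains $0$. It has finitely many points in every bounded interval, because $|p_i|\ge1$ for $p_i\neq0$ and $|m-q|\ge\min\{m,1-m\}$. Not every element is the perimeter of an equilibrium, but only discreteness will matter.

\begin{thrm}\label{thm:alex}
Every open set $E\in\K$ of class $C^2$ satisfies
\[
\dist(P(E),\Pm)\le C\e(E)^2\qquad\text{and}\qquad\int_{\bd E}|\kappa_E|\ud\Ha\le C(1+\e(E)).
\]
\end{thrm}

Quadratic bounds with the $L^2$-norm of $\kappa_E-\bar\kappa_E$ are proved in \cite{JMPS,KK,ADK}, by first determining the topology of $E$ and then writing $\bd E$ as a normal graph over an equilibrium. A linear bound with the $L^1$-norm appears in \cite{FJM}, and the second inequality is known in Euclidean space \cite[Lemma~2.4]{JN}. We argue differently. If $\gamma$ parametrizes $\bd E$, the curves $\nu-\lambda\gamma$ have total length $\e(E)$. When they are closed they enclose a signed area of order $\e(E)^2$, and Steiner's formula expresses this area through $P(E)$ and $|E|$. For a single curve, the relation between the isoperimetric deficit and the signed area of a parallel curve is known, see for instance \cite{Zwi}; see also \cite{NN} for $L^2$-bounds on that deficit.

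The rest of the proof is shortened in three ways. For \eqref{eq:MS}, cutting $\bd E$ into graphs gives the trace inequality for which \cite{ADK} uses the theorems of Sch\"atzle \cite{Sch} and of Meyers and Ziemer \cite{MZ}. For \eqref{eq:CF}, we only need the $L^1$-norm of the discrete velocity, so one cut-off comparison replaces the density estimates and the $L^\infty$- and $L^2$-bounds of \cite{LS,MSS,Jul}. Finally, we let the time step tend to zero before iterating, which removes the distinction in \cite{JMPS,ADK} between flows that reach their limiting energy in finite time and flows that do not. The corollaries of \cite{ADK} on convergence of the perimeters and in the Hausdorff distance, which need further hypotheses, are not discussed here.

\section{A Quantitative Alexandrov Theorem}\label{sec:alex}

Let $E\in\K$ be open and of class $C^2$, and let $\Gamma_1,\dots,\Gamma_N$ be the components of $\bd E$, with lengths $L_i$. Lift $\Gamma_i$ to a unit speed curve $\gamma_i:\R\to\R^2$, oriented so that $\tau_i=\gamma_i'$ is the outer normal $\nu_i$ rotated counterclockwise by $\pi/2$. With $\kappa=\kappa_E$ we have
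\[
\nu_i'=\kappa\tau_i,\qquad\tau_i'=-\kappa\nu_i,\qquad\gamma_i(s+L_i)=\gamma_i(s)+p_i\quad\text{for some }p_i\in\Z^2.
\]
Integrals over curves are taken with respect to arc length.

\begin{lemma}\label{lem:curves}
For each $i$,
\begin{equation}\label{eq:chord}
0\le L_i-|p_i|\le\frac{L_i}2\Big(\int_{\Gamma_i}|\kappa|\Big)^2,
\end{equation}
and
\begin{equation}\label{eq:one}
\int_{\Gamma_i}(1+|\kappa|)\ge1 .
\end{equation}
If all $p_i$ vanish and $\omega_i$ is the winding number function of $\gamma_i|_{[0,L_i]}$, then for some $q\in\Z$
\begin{equation}\label{eq:wind}
\chi_E=q+\sum_{i}\sum_{z\in\Z^2}\omega_i(\cdot-z)\ \text{ a.e.},\qquad A:=\frac12\sum_i\int_0^{L_i}\gamma_i\cdot\nu_i=m-q .
\end{equation}
\end{lemma}

\begin{proof}
Since $p_i=\int_0^{L_i}\tau_i$, we have
\[
0\le L_i-|p_i|\le L_i-p_i\cdot\tau_i(0)=\frac12\int_0^{L_i}|\tau_i-\tau_i(0)|^2,
\]
and \eqref{eq:chord} follows from $|\tau_i'|=|\kappa|$. Hence $L_i\ge1$ if $p_i\ne0$, and $\int_{\Gamma_i}|\kappa|\ge\sqrt2$ if $p_i=0$. This gives \eqref{eq:one}.

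If all $p_i$ vanish, the $\gamma_i$ are Jordan curves. By the divergence theorem $D\omega_i=-\nu_i\Ha|_{\gamma_i}$ and $\int_{\R^2}\omega_i=\frac12\int_0^{L_i}\gamma_i\cdot\nu_i$. So the integer-valued function $\chi_E-\sum_{i,z}\omega_i(\cdot-z)$ has zero gradient and equals a constant $q$. Integrating over the unit square gives $m=q+A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alex}]
Write $\e=\e(E)$ and $P=P(E)$, let $\lambda$ attain the minimum defining $\e$, and put
\begin{equation}\label{eq:w}
w_i:=\nu_i-\lambda\gamma_i,\qquad\text{so that}\qquad w_i'=(\kappa-\lambda)\tau_i,\qquad\sum_i\int_0^{L_i}|w_i'|=\e .
\end{equation}
As $\int_{\bd E}|\kappa|\le M|\lambda|+\e$, the second inequality of the theorem will follow from
\begin{equation}\label{eq:lambda}
|\lambda|\le C(1+\e).
\end{equation}

\noindent\textbf{Case 1:} $|\lambda|\le\e$. Then \eqref{eq:lambda} holds and $\int_{\bd E}|\kappa|\le(M+1)\e$. Summing \eqref{eq:chord} gives $0\le P-\sum_i|p_i|\le C\e^2$, as required.

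\smallskip
\noindent\textbf{Case 2:} $|\lambda|>\e$. Since $|\lambda||p_i|=|w_i(L_i)-w_i(0)|\le\e$, all $p_i$ vanish. The tangents are periodic, so $\int_{\bd E}\kappa=2\pi n$ with $n\in\Z$. Using \eqref{eq:chord} we get
\begin{equation}\label{eq:n}
\max\{1,2\pi|n|\}\le\int_{\bd E}|\kappa|\le(M+1)|\lambda| .
\end{equation}
Consider the total signed area enclosed by the closed curves $w_i$, that is,
\[
Q:=\frac12\sum_i\int_0^{L_i}(\kappa-\lambda)\,w_i\cdot\nu_i .
\]
The vector $\int_0^{L_i}(\kappa-\lambda)\nu_i$ is a rotation of $\int_0^{L_i}w_i'=0$. We may thus replace $w_i$ by $w_i-w_i(0)$ in the definition of $Q$, and \eqref{eq:w} gives $|Q|\le\e^2/2$. On the other hand, $w_i\cdot\nu_i=1-\lambda\gamma_i\cdot\nu_i$ and $\int_0^{L_i}\kappa\,\gamma_i\cdot\nu_i=-\int_0^{L_i}\gamma_i\cdot\tau_i'=L_i$. This yields Steiner's formula
\[
Q=\pi n-\lambda P+\lambda^2A,
\]
with $A=m-q$ as in \eqref{eq:wind}. By \eqref{eq:n} and $\e<|\lambda|$ we deduce $\lambda^2|A|\le C|\lambda|(1+\e)$, which proves \eqref{eq:lambda} because $|A|\ge\min\{m,1-m\}$. Steiner's formula also gives
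\[
\lambda^2(P^2-4\pi nA)=(\lambda P-2\pi n)^2-4\pi nQ .
\]
Here $|\lambda P-2\pi n|=|\int_{\bd E}(\kappa-\lambda)|\le\e$. Hence, by \eqref{eq:n},
\[
P\,\Big|P-\sqrt{4\pi|nA|}\Big|\le|P^2-4\pi nA|\le\frac{1+2\pi|n|}{\lambda^2}\,\e^2\le2(M+1)^2\e^2 .
\]
Since $P\ge1/C$ and $\sqrt{4\pi|nA|}\in\Pm$, the proof is complete.
\end{proof}

The curves $w_i$ also identify the possible limits.

\begin{prop}\label{prop:limit}
Let $E_j\in\K$ be open sets of class $C^2$ with $\e(E_j)\to0$ and $E_j\to E_\infty$ in $L^1$. Then, up to a null set, $E_\infty$ is as in \textup{(i)} or \textup{(ii)} of the main theorem.
\end{prop}

\begin{proof}
We add an index $j$ to the notation above, and choose the lifts with $\gamma_i^j(0)\in[0,1]^2$. The numbers $\lambda^j$ are bounded by \eqref{eq:lambda}. By \eqref{eq:one} we have $1\le(1+|\lambda^j|)L_i^j+\e(E_j)$, so for large $j$ the lengths $L_i^j$ are bounded below and their number is bounded above. After passing to a subsequence, $N$ and the $p_i$ do not depend on $j$, $\lambda^j\to\lambda$, $L_i^j\to L_i>0$, $\chi_{E_j}\to\chi_{E_\infty}$ a.e., and $\gamma_i^j\to\gamma_i$ locally uniformly. By \eqref{eq:w} we may also assume that $w_i^j$ tends locally uniformly to a constant $c_i$. Then the normals $\nu_i^j=w_i^j+\lambda^j\gamma_i^j$ converge too. So $\gamma_i^j\to\gamma_i$ in $C^1_{\rm loc}$, and
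\[
\nu_i=c_i+\lambda\gamma_i,\qquad\gamma_i(s+L_i)=\gamma_i(s)+p_i .
\]
No two of the curves $\gamma_i+z$, $z\in\Z^2$, cross transversally. Indeed, such a crossing would persist for large $j$, whereas $\bd E_j$ is embedded.

If $\lambda=0$, the $\gamma_i$ are straight lines that project to closed geodesics, and they are parallel since they do not cross. These geodesics cut $\T^2$ into finitely many open strips. A compact subset of a strip misses $\bd E_j$ for large $j$, so $\chi_{E_\infty}$ is a.e.\ constant on each strip. This is (ii).

If $\lambda\ne0$, we may assume $\lambda>0$ by passing to complements. Then $\gamma_i$ runs counterclockwise around the disk $D_i$ of center $-c_i/\lambda$ and radius $1/\lambda$. In particular $p_i=0$, and $\gamma_i|_{[0,L_i]}$ makes a whole number $n_i\ge1$ of turns. Winding numbers converge off the limit curves, so \eqref{eq:wind} gives
\[
\chi_{E_\infty}=q+\sum_i\sum_{z\in\Z^2}n_i\chi_{D_i+z}\quad\text{a.e.,}\qquad\text{for some }q\in\Z .
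\]
Two disks of the same radius whose boundaries do not cross are equal or disjoint. Hence the disks $D_i+z$ leave a set of positive measure uncovered, and there we read $q\ge0$. On the disks the right-hand side is at least $q+1$. Thus $q=0$ and no disk is counted twice. This is (i).
\end{proof}

\section{Asymptotics of the Mullins-Sekerka Flow}\label{sec:MS}

We use the scheme of \cite{LS,Rog}, in the form given in \cite{ADK}. For a time step $0<h\le1$ and $E\in\K$, consider
\begin{equation}\label{eq:minMS}
\min\Big\{P(F)+\frac h2\int_{\T^2}|\nabla U_{F,E}|^2\ud x:\ |F|=m\Big\},
\end{equation}
where $U_{F,E}\in C^1(\T^2)$ has zero average and solves $-\Delta U_{F,E}=(\chi_F-\chi_E)/h$. By the regularity theory for almost minimizers of the perimeter (see \cite[Part~III]{Mag} and \cite[Section~4]{JMPS}), every minimizer $F$ can be taken open and of class $C^2$, and it satisfies
\begin{equation}\label{eq:ELMS}
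\kappa_F=\lambda-U_{F,E}\quad\text{on }\bd F,\qquad\text{for some }\lambda\in\R .
\end{equation}
We need no quantitative form of this regularity.

Let $m=|E(0)|$ and $M=P(E(0))$. Starting from $E_0^{(h)}=E(0)$, let $E_k^{(h)}$ be a minimizer of \eqref{eq:minMS} with $E=E_{k-1}^{(h)}$. Comparison with $E_{k-1}^{(h)}$ shows that
\[
\delta_k:=P(E_{k-1}^{(h)})-P(E_k^{(h)})\ge0,
\]
so all these sets belong to $\K$. Put $E^{(h)}(t):=E^{(h)}_{\lfloor t/h\rfloor}$. A \emph{flat flow} is a family $\{E(t)\}_{t\ge0}$ such that, for some $h_n\to0$, we have $E^{(h_n)}(t)\to E(t)$ in $L^1$ for all $t$ in a set $\mathcal T\subseteq(0,\infty)$ of full measure. This leaves $E(t)$ undetermined at the other positive times. There we require only that $E(t)$ be an $L^1$-limit of sets $E(t_j)$ with $\mathcal T\ni t_j\to t$, as is the case for the usual continuous representative.

We begin with a trace inequality.

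\begin{lemma}\label{lem:trace}
If $F\in\K$ is open and of class $C^2$, and $u\in C^1(\T^2)$ has zero average, then
\[
\int_{\bd F}u^2\le C\,\|\nabla u\|_{L^2(\T^2)}^2\int_{\bd F}(1+|\kappa_F|).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:one} we can cut $\bd F$ into at most $3\int_{\bd F}(1+|\kappa_F|)$ arcs $\Sigma$ with $\int_\Sigma(1+|\kappa_F|)\le\frac12$. Along such an arc the unit tangent varies by at most $\frac12$. So one of its components, say the first, stays above $\frac1{\sqrt2}-\frac12>\frac15$ in modulus, and $\Sigma$ is a graph over an $x_1$-interval of length at most $\frac12$. Therefore
\[
\int_\Sigma u^2\le5\int_0^1\max_{x_2}u^2(x_1,x_2)\ud x_1\le5\int_{\T^2}\big(u^2+2|u\,\bd_2u|\big)\ud x\le C\|\nabla u\|^2_{L^2(\T^2)},
\]
by the Poincar\'e inequality. Now sum over the arcs.
\end{proof}

The next proposition contains all that we need to know about the scheme. We measure displacements in the weak norm
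\[
\|v\|_*:=\sup\Big\{\int_{\T^2}v\psi\ud x:\ \psi\in C^1(\T^2),\ |\psi|\le1,\ |\nabla\psi|\le1\Big\}.
\]

\begin{prop}\label{prop:MS}
For $0<h\le1$ and $k\ge2$,
\begin{align}
\min\{1,\e(E_k^{(h)})^2\}&\le C\,\delta_k/h,\label{eq:slope}\\
\big\|\chi_{E_k^{(h)}}-\chi_{E_{k-1}^{(h)}}\big\|_*&\le C\big(\sqrt{h\delta_k}+\delta_k\big).\label{eq:move}
\end{align}
\end{prop}

\begin{proof}
Write $E=E_{k-1}^{(h)}$, $F=E_k^{(h)}$, $u=U_{F,E}$ and $I=\int_{\bd F}|u|$. Comparison with $E$ gives $\|\nabla u\|_{L^2}^2\le2\delta_k/h$, and \eqref{eq:ELMS} gives $\e(F)\le I$. We have $I^2\le M\int_{\bd F}u^2$, so Lemma~\ref{lem:trace} and the second inequality of Theorem~\ref{thm:alex} yield
\begin{equation}\label{eq:I}
I^2\le C(1+I)\,\delta_k/h .
\end{equation}
Since $\min\{1,I^2\}\le2I^2/(1+I)$, we obtain \eqref{eq:slope}. For \eqref{eq:move}, note that if $|\nabla\psi|\le1$ then
\[
\int_{\T^2}(\chi_F-\chi_E)\psi\ud x=h\int_{\T^2}\nabla u\cdot\nabla\psi\ud x\le\sqrt{2h\delta_k}.\qedhere
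\]
\end{proof}

\begin{thrm}\label{thm:MS}
The main theorem holds for flat flows of \eqref{eq:MS}.
\end{thrm}

\begin{proof}
Set $f_h(t):=P(E^{(h)}(t))$ and $\sigma_h(t):=f_h(t)-f_h(t+2)\in[0,M]$.

\smallskip
\noindent\textbf{Step 1:} \emph{Estimates on $[t,t+2]$, for $t\ge1$.} The number of indices $k$ with $t<kh\le t+2$ lies between $1/h$ and $3/h$. All of them satisfy $k\ge2$, and the corresponding $\delta_k$ add up to $\sigma_h(t)$. One of them thus has $\delta_k\le h\sigma_h(t)$, and \eqref{eq:slope} gives
\begin{equation}\label{eq:good}
\min\{1,\e(E^{(h)}(s))^2\}\le C\sigma_h(t)\qquad\text{for some }s\in[t,t+2].
\end{equation}
Theorem~\ref{thm:alex} and $0\in\Pm$ imply $\dist(f_h(s),\Pm)\le C\sigma_h(t)$. Since $0\le f_h(t)-f_h(s)\le\sigma_h(t)$,
\begin{equation}\label{eq:loj}
\dist(f_h(t),\Pm)\le C\sigma_h(t).
\end{equation}

Next let $s\in[t,t+2]$ be arbitrary and $v=\chi_{E^{(h)}(s)}-\chi_{E^{(h)}(t)}$. Summing \eqref{eq:move} and using the Cauchy-Schwarz inequality, we get $\|v\|_*\le C\sigma_h(t)^{1/2}$. The mollification $v_r$ of $v$ at scale $r\le1$ satisfies $\|v-v_r\|_{L^1}\le2Mr$, $|v_r|\le1$ and $|\nabla v_r|\le C/r$. Hence
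\[
\|v\|_{L^1}=\int_{\T^2}v(v-v_r)\ud x+\int_{\T^2}v\,v_r\ud x\le2Mr+\frac Cr\|v\|_* .
\]
Choosing $r=\|v\|_*^{1/2}\le1$ (if $v\neq0$), we find
\begin{equation}\label{eq:L1}
|E^{(h)}(s)\triangle E^{(h)}(t)|\le C\sigma_h(t)^{1/4}\qquad\text{for all }s\in[t,t+2].
\end{equation}

\noindent\textbf{Step 2:} \emph{Exponential convergence.} By Helly's theorem we may assume that $f_{h_n}$ converges everywhere to a non-increasing function $f\ge0$. Let $P_\infty$ be its limit at infinity, $g:=f-P_\infty$ and $\sigma(t):=g(t)-g(t+2)$. In the limit, \eqref{eq:loj} reads $\dist(f(t),\Pm)\le C\sigma(t)$. As $\sigma(t)\to0$ and $\Pm$ is locally finite, $P_\infty$ belongs to $\Pm$, and for large $t$ it is the point of $\Pm$ nearest to $f(t)$. Taking $C>1$, for such $t$ we have
\[
g(t)\le C\big(g(t)-g(t+2)\big),\qquad\text{that is,}\qquad g(t+2)\le(1-1/C)\,g(t).
\]
Therefore $\sigma(t)^{1/4}\le g(t)^{1/4}\le C_1e^{-ct}$ for all $t\geq 0$, where $c=c(m,M)>0$ and $C_1$ depends on the flow. By \eqref{eq:L1},
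\[
|E(s)\triangle E(t)|\le CC_1e^{-ct}\qquad\text{for }s,t\in\mathcal T,\quad1\le t\le s\le t+2 .
\]
Any two times $s>t\ge1$ in $\mathcal T$ can be joined within $\mathcal T$ by steps of length at most $2$, all but the last of length at least $1$. Summing a geometric series gives $|E(s)\triangle E(t)|\le C_0e^{-ct}$. So $E(s)$ has an $L^1$-limit $E_\infty$ as $s\to\infty$ in $\mathcal T$, and $|E(t)\triangle E_\infty|\le C_0e^{-ct}$. This bound extends to times $t<1$ in $\mathcal T$ by enlarging $C_0$, and then to all $t>0$ by approximation.

\smallskip
\noindent\textbf{Step 3:} \emph{The shape of the limit.} Take $t_j\in\mathcal T\cap[1,\infty)$ with $t_j\to\infty$. For each $j$ choose $h=h_{n_j}$ such that $|E^{(h)}(t_j)\triangle E(t_j)|\le1/j$ and $\sigma_h(t_j)\le\sigma(t_j)+1/j$. Let $F_j=E^{(h)}(s)$ be given by \eqref{eq:good} with $t=t_j$. Then $\e(F_j)\to0$, and $F_j\to E_\infty$ in $L^1$ by \eqref{eq:L1}. Proposition~\ref{prop:limit} concludes the proof.
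\end{proof}

\section{Asymptotics of the Area-Preserving Curvature Flow}\label{sec:CF}

For \eqref{eq:CF} we use, as in \cite{ADK}, the constrained version \cite{Jul} of the scheme of \cite{MSS}. Problem \eqref{eq:minMS} is replaced by
\begin{equation}\label{eq:minCF}
\min\Big\{P(F)+\frac1h\int_F\sd_E\ud x:\ |F|=m\Big\},
\end{equation}
where $\sd_E=\dist(\cdot,E)-\dist(\cdot,\T^2\setminus E)$. This function is $1$-Lipschitz, and $|\sd_E|=\dist(\cdot,\bd E)\le1$. By the same local regularity theory (see also \cite[Proposition~2.2]{Jul}), every minimizer $F$ can be taken open and of class $C^2$, with
\begin{equation}\label{eq:ELCF}
\kappa_F=\lambda-\sd_E/h\quad\text{on }\bd F,\qquad\text{for some }\lambda\in\R .
\end{equation}
Comparison with $E$ gives
\begin{equation}\label{eq:diss}
\int_{E\triangle F}|\sd_E|\ud x=\int_F\sd_E\ud x-\int_E\sd_E\ud x\le h\big(P(E)-P(F)\big).
\end{equation}
The sets $E_k^{(h)}\in\K$, the numbers $\delta_k\ge0$ and flat flows are defined as in Section~\ref{sec:MS}.

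We first remove the area constraint by Almgren's volume-fixing variations, compare \cite[Lemma~17.21]{Mag}. The crude constant $C/h$ is enough for us, in place of the much more delicate $C/\sqrt h$ of \cite{Jul}.

\begin{lemma}\label{lem:min}
Let $E\in\K$, $0<h\le1$, and let $F$ solve \eqref{eq:minCF}. Then every $v\in BV(\T^2)$ with $0\le v\le1$ satisfies
\[
P(F)\le|Dv|(\T^2)+\frac Ch\|v-\chi_F\|_{L^1(\T^2)} .
\]
\end{lemma}

\begin{proof}
For each $H\in\K$ the function $\chi_H$ is not constant, so some smooth vector field $X$ has $\int_H\Div X>2$. This condition on $H$ is open in $L^1$ and $\K$ is compact, so finitely many fields serve all $H\in\K$. Since $F\in\K$, we can fix $X$ with $\|X\|_{C^1}\le C$ and $\int_F\Div X>2$.

By the coarea formula it suffices to consider $v=\chi_G$. We may assume that $P(G)\le M$ and that $a:=|F\triangle G|$ is small in terms of $m$ and $M$, as otherwise the claim is trivial. For $|s|\le a$ the map $\Phi_s=\mathrm{id}+sX$ is a diffeomorphism of $\T^2$, and
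\[
|\Phi_s(G)|=\int_G\big(1+s\Div X+s^2\det DX\big)\ud x=|G|+s\Big(\int_F\Div X\ud x+O(a)\Big).
\]
The last bracket is at least $1$, and $\big||G|-m\big|\le a$. So $G':=\Phi_s(G)$ has area $m$ for some $|s|\le a$. We have $P(G')\le(1+Ca)P(G)\le P(G)+Ca$. Since $\sd_E$ is $1$-Lipschitz and bounded by $1$, a change of variables gives $\int_{G'}\sd_E\le\int_G\sd_E+Ca\le\int_F\sd_E+Ca$. Comparing $F$ with $G'$ in \eqref{eq:minCF} yields $P(F)\le P(G)+Ca/h$.
\end{proof}

\begin{thrm}\label{thm:CF}
The main theorem holds for flat flows of \eqref{eq:CF}.
\end{thrm}

\begin{proof}
The proof of Theorem~\ref{thm:MS} used only that the $E_k^{(h)}$, $k\ge1$, are $C^2$ sets in $\K$ satisfying $\delta_k\ge0$, \eqref{eq:slope} and \eqref{eq:move}. It remains to verify the last two estimates. Let $k\ge2$ and write $E=E_{k-1}^{(h)}$, $F=E_k^{(h)}$ and $d=\sd_E$.

\smallskip
\noindent\textbf{Step 1:} \emph{Proof of \eqref{eq:slope}.} The Lipschitz function $\eta:=\min\{d^2,h|d|\}$ takes values in $[0,1]$ and vanishes on $\bd E$. It satisfies $\eta\le h|d|$ and $|\nabla\eta|\le2|d|$ a.e. For $v:=(1-\eta)\chi_F+\eta\chi_E$ the product rule gives
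\[
|Dv|(\T^2)\le P(F)-\int_{\bd F}\eta+\int_{E\triangle F}|\nabla\eta|\ud x .
\]
Hence Lemma~\ref{lem:min} and \eqref{eq:diss} yield the Caccioppoli-type inequality
\[
\int_{\bd F}\eta\le\int_{E\triangle F}\Big(|\nabla\eta|+\frac Ch\,\eta\Big)\ud x\le C\int_{E\triangle F}|d|\ud x\le Ch\delta_k .
\]
Put $u=d/h$ and $I=\int_{\bd F}|u|$, so that $\eta=h^2\min\{u^2,|u|\}$. By the Cauchy-Schwarz inequality,
\[
I^2\le\int_{\bd F}\max\{1,|u|\}\int_{\bd F}\min\{u^2,|u|\}\le C(1+I)\,\delta_k/h .
\]
This is \eqref{eq:I}. Since $\e(F)\le I$ by \eqref{eq:ELCF}, the estimate \eqref{eq:slope} follows as before.

\smallskip
\noindent\textbf{Step 2:} \emph{Proof of \eqref{eq:move}.} The set $E$ is itself a minimizer at the previous step, so $\e(E)\le M/h$ by \eqref{eq:ELCF}. By \eqref{eq:one} and Theorem~\ref{thm:alex}, $\bd E$ has at most $C/h$ components. The $r$-neighborhood of a component of length $L$ is covered by $\lceil L/r\rceil$ disks of radius $2r$, so $|\{|d|<r\}|\le C(r+r^2/h)$. Splitting $E\triangle F$ according to the size of $|d|$, as in \cite{ATW,LS}, and using \eqref{eq:diss}, we get
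\[
\|\chi_F-\chi_E\|_*\le|E\triangle F|\le C\Big(r+\frac{r^2}h\Big)+\frac{h\delta_k}r\qquad\text{for all }r>0 .
\]
Take $r=\sqrt{h\delta_k}$, or let $r\to0$ if $\delta_k=0$.
\end{proof}

\end{document}
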